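\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\bigskip}

\begin{document}

\title{Boyd's conjecture for higher Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyd conjectured that the Mahler measures of integer polynomials in any number of variables form a closed set. We study the same question for the mean of $\log^k|P|$ on the unit torus, for every $k>1$. For even $k$ we prove that the values form a closed set, once cyclotomic denominators (which make no difference for $k=1$) are admitted. Hence the values on $\Z[x]$ have countable closure, and we show that the least element of their $j$-th derived set has order $\log^k j$. For odd $k>1$ the values on $\Z[x]$ are dense in the real line.
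\end{abstract}

\section{Introduction}

\begin{defn}
Let $R\in\C(x_1,\dots,x_n)$ be nonzero and let $k\geq1$ be an integer. The $k$-higher Mahler measure of $R$ is
\[m_k(R):=\int_{\T^n}\log^k|R|,\]
where $\T^n$ is the unit torus with its Haar probability measure.
\end{defn}

The case $k=1$ is the logarithmic Mahler measure $m(R)$. Lehmer \cite{Lehmer} asked whether it takes arbitrarily small positive values on $\Z[x]$. Up to the constant, the best general result is still the lower bound $c(\log\log d/\log d)^3$ in degree $d$, due to Dobrowolski \cite{Do}. Boyd \cite{B} placed this question inside a larger one, which concerns the whole set of values. Write
\[L_k=\{m_k(P):0\neq P\in\Z[x]\},\qquad
L_k^\#=\{m_k(P):0\neq P\in\Z[x_1,\dots,x_n],\ n\geq1\}.\]
By the theorem of Boyd and Lawton \cite{B,Lawton}, $L_1^\#$ lies in the closure of $L_1$. Boyd conjectured that {\em $L_1^\#$ is closed}. This would answer Lehmer's question in the negative, since otherwise the countable set $L_1^\#$ would be dense in $[0,\infty)$. Smyth \cite{Sm} proved closedness for polynomials of bounded length (the sum of the absolute values of the coefficients), and Dobrowolski and Smyth \cite{DS} treated polynomials with a bounded number of terms.

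Higher Mahler measures were introduced by Kurokawa, Lal\'in and Ochiai \cite{KLO}. Lal\'in and Sinha \cite{LS} answered Lehmer's question for them: $0$ is isolated in $L_k$ when $k$ is even, and it is a limit point when $k\geq3$ is odd. They went on to propose the study of $L_k$ from Boyd's point of view, and they singled out reciprocal noncyclotomic polynomials as the difficult case. The inclusion $L_k^\#\subset\overline{L_k}$ was proved in detail by Issa and Lal\'in \cite{IL}. As far as we know, it has remained open whether $L_2$ is dense in some interval.

In this paper we describe $\overline{L_k}$ for every $k>1$, with no restriction on the degree, the length or the reciprocity of the polynomials. One adjustment is needed. The higher measures of the polynomials $(x^n+x-2)/(x-1)$ converge to those of $(y+x-2)/(x-1)$, and for $k>1$ the denominator affects the value. This leads to the following class.

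\begin{defn}
Let $\cR$ be the set of rational functions $F/\Psi$, in any number of variables, where $F\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ is nonzero and $\Psi$ is a finite, possibly empty, product of binomials $1-x^v$ with $0\neq v\in\Z^n$. Let
\[\cL_k:=\{m_k(R):R\in\cR\}.\]
\end{defn}

We have $L_k\subset L_k^\#\subset\cL_k$. Since $m(\Psi)=0$, we also have $\cL_1=L_1^\#$, so Boyd's conjecture says exactly that $\cL_1$ is closed. Our main result proves this statement for all even indices.

\begin{thm}\label{closed}
For every even $k\geq2$, the set $\cL_k$ is closed. In particular, $\overline{L_k}$ is countable and nowhere dense, and each of its points is the $k$-higher Mahler measure of a function in $\cR$.
\end{thm}

Thus the gap at $0$ found in \cite{LS} is one of many: every interval contains a subinterval free of values of $m_k$. We can also say how quickly the values accumulate. For $X\subset\R$, let $X^{(0)}=X$ and let $X^{(j+1)}$ be the set of limit points of $X^{(j)}$.

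\begin{thm}\label{derived}
Let $k\geq2$ be even. Every derived set $L_k^{(j)}$ is nonempty, and for all sufficiently large $j$,
\[\left(\tfrac19\log j\right)^k\leq\min L_k^{(j)}\leq(3\log j)^k.\]
\end{thm}

Consequently $\overline{L_k}$ has limit points of every finite order and none of infinite order. The set of Pisot numbers has the same shape \cite{Sa,B2}. Odd indices behave in the opposite way.

\begin{thm}\label{odd}
For every odd $k\geq3$, the set $L_k$ is dense in $\R$.
\end{thm}

The results for even $k$ come from a description of the polynomials of bounded measure. It is convenient to state it for the quantity
\[H(R):=\int_{\T^n}\log^+|R|,\]
which was studied in one variable by Mignotte \cite{Mi} and Amoroso \cite{Am}. By H\"older's inequality,
\begin{equation}\label{holder}
H(R)\leq m_k(R)^{1/k}\qquad\mbox{for even }k.
\end{equation}

\begin{thm}\label{structure}
For every $H\geq0$ there is a constant $C$ with the following property. Every $R\in\cR$ with $H(R)\leq H$ can be written as $F/\Psi$, where $F$ has integer coefficients and length at most $C$, and $\Psi$ is a product of at most $C$ binomials $1-x^v$. In particular, $|m_k(R)|$ is bounded in terms of $k$ and an upper bound for $m_2(R)$.
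\end{thm}

We do not settle the case $k=1$, but we reduce it to a statement about $m_2$. For a polynomial $P$ of degree $d$ with $P(0)\neq0$, define the discrepancy
\[D(P):=\sup_I\left|\#\{\mbox{roots of $P$ with argument in $I$}\}-\frac{d\,|I|}{2\pi}\right|,\]
where $I$ runs over all arcs and roots are counted with multiplicity.

\begin{thm}\label{classical}
Let $\cS_B$ be the set of nonconstant irreducible $P\in\Z[x]$ with $0<m(P)\leq B$. For $\cS\subset\cS_B$ the following are equivalent.
\begin{enumerate}
\item $m_2$ is bounded on $\cS$.
\item $D$ is bounded on $\cS$.
\item There is an $N$ such that each $P\in\cS$, multiplied by a suitable product of cyclotomic polynomials, has length at most $N$.
\end{enumerate}
When they hold, the closure of $m(\cS)$ is contained in $L_1^\#\setminus\{0\}$. If they hold for $\cS=\cS_B$ and every $B$, then Boyd's conjecture is true and Lehmer's question has a negative answer.
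\end{thm}

The closest earlier results to Theorem \ref{structure} that we know belong to the theory of Pisot numbers. Extending work of Salem, Cantor \cite{Ca} showed that an integer power series of bounded characteristic in the unit disk is rational, and Pisot \cite{Pi} found families of such functions that are compact for coefficientwise convergence. That topology does not detect terms of large degree, which do contribute to $m_k$. We need a bound on the length that is uniform in the degree. We obtain it from a form of Siegel's lemma, whose proof combines the three-part decomposition familiar from arithmetic regularity \cite{Gr} with the partial colouring method of Beck and Spencer \cite{Be,Sp}. The passage from bounded length to a convergent subsequence follows Smyth \cite{Sm}. Our use of the theorems of Bombieri--Zannier and Mann is in the spirit of \cite{FGS}.

Section \ref{sec:short} contains the Siegel lemma and a bound for the number of variables of a function in $\cR$. In Section \ref{sec:structure} we prove a compactness theorem and deduce Theorem \ref{structure}. Theorems \ref{closed}, \ref{derived} and \ref{odd} are proved in Section \ref{sec:limit}, and Theorem \ref{classical} in Section \ref{sec:classical}. Section \ref{sec:discussion} lists what remains open.

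\section{Bounds for the length and the number of variables}\label{sec:short}

The main goal of this section is the following weak form of Theorem \ref{structure}.

\begin{prop}\label{short}
If $R\in\cR$ and $H(R)\leq H$, then $R$ is a quotient of two integer Laurent polynomials whose lengths are bounded in terms of $H$ alone.
\end{prop}

For a Laurent polynomial $G=\sum G_vx^v$, we write $\|G\|_p$ for the $\ell^p$ norm of its coefficients. We order $\Z^n$ lexicographically, and we call a Laurent polynomial {\em normalized} if it has the form $1+\sum_{v>0}g_vx^v$. Multiplication by a normalized polynomial does not change the lowest term. We recall the extension of Szeg\H{o}'s theorem due to Helson and Lowdenslager (\cite{HL}; see \cite[Section 8.3]{Ru}).

\begin{thm}\label{szego}
For every integrable $w\geq0$ on $\T^n$, the infimum of $\int|g|^2w$ over normalized $g$ with complex coefficients equals $\exp\int\log w$.
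\end{thm}

\begin{lem}\label{multiplier}
Let $R=F/\Psi\in\cR$ with $H(R)\leq H$, and put $M=\sqrt3\,e^H$. There is a normalized $g$ with real coefficients such that
\[\|Fg\|_2^2+\|\Psi g\|_2^2\leq M^2.\]
\end{lem}

\begin{proof}
Take $w=|F|^2+|\Psi|^2\leq2|\Psi|^2\max\{1,|R|\}^2$. Since $m(\Psi)=0$, we have $\exp\int\log w\leq2e^{2H}$. Theorem \ref{szego} and Parseval's identity give a suitable complex $g$. As $F$ and $\Psi$ are real, replacing the coefficients of $g$ by their real parts does not increase either norm.
\end{proof}

The next lemma is the central step. Its bound depends neither on the degrees nor on the number of variables.

\begin{lem}\label{siegel}
Let $M\geq1$, and let $a,b\in\R[x_1^{\pm1},\dots,x_n^{\pm1}]$ satisfy $\|a\|_2^2+\|b\|_2^2\leq M^2$. There are integer Laurent polynomials $A,B$, not both zero and of lengths bounded in terms of $M$ alone, such that
\[\|Aa+Bb\|_\infty<1.\]
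\end{lem}

\begin{proof}
Fix a positive integer $K$, depending only on $M$, with
\begin{equation}\label{choiceK}
2\log(2K+1)>\tfrac32\log(18KM)+1,
\end{equation}
and put $\eta=1/(12K)$.

{\em Step 1: an almost invariant set.} Let $S\subset\Z^n$ have $s\geq1$ elements. Its $l$-fold sumset $lS$ has at most $(l+1)^s$ elements. The inequality $|(l+1)S|>\frac32|lS|$ therefore fails for some $l$ bounded in terms of $s$. Taking $Q=lS$, we get a nonempty set with
\begin{equation}\label{folner}
|Q+S|\leq\tfrac32|Q|,\qquad|Q|\leq q(s),
\end{equation}
where $q(s)$ depends only on $s$.

{\em Step 2: splitting the coefficients.} Put $e(v)=(a_v^2+b_v^2)^{1/2}$, and list $\Z^n$ as $v_1,v_2,\dots$ so that $e(v_j)$ is nonincreasing. Define
\[s_0=1,\qquad s_{i+1}=s_i+\left\lceil(8KMq(s_i))^2\right\rceil.\]
Since $\sum e(v)^2\leq M^2$, there is an $i\leq M^2/\eta^2$ such that $s=s_i$ and $t=s_{i+1}$ satisfy
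\begin{equation}\label{middle}
\sum_{s<j\leq t}e(v_j)^2\leq\eta^2.
\end{equation}
Note that $s$ is bounded in terms of $M$. Let $S=\{v_1,\dots,v_s\}$ and choose $Q$ as in \eqref{folner}. Let $a',b'$ be the parts of $a,b$ supported on $\{v_1,\dots,v_t\}$. Then
\begin{equation}\label{tail}
\|a-a'\|_\infty,\ \|b-b'\|_\infty\leq\frac{M}{\sqrt t}<\frac1{8K|Q|}.
\end{equation}

{\em Step 3: an entropy estimate.} Let $A,B$ be random polynomials supported on $Q$, with independent coefficients uniformly distributed on $\{-K,\dots,K\}$. Let $Y_v$ be the coefficient of $x^v$ in $Aa'+Bb'$, and put
\[\sigma_v^2=K^2\sum_{u\in Q}\left((a'_{v-u})^2+(b'_{v-u})^2\right).\]
The coefficients of $A,B$ are symmetric and bounded by $K$, so $\E Y_v^2\leq\sigma_v^2$ and $\E Y_v^4\leq3\sigma_v^4$. If $v\notin Q+S$, then no $v-u$ lies in $S$. Hence, using \eqref{middle},
\begin{equation}\label{variances}
\sum_v\sigma_v^2\leq K^2M^2|Q|,\qquad
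\sum_{v\notin Q+S}\sigma_v^2\leq K^2\eta^2|Q|=\frac{|Q|}{144}.
\end{equation}
Let $Z_v$ be the integer nearest to $2Y_v$, with ties rounded down. Then $|Z_v|\leq4|Y_v|$, and all but finitely many $Z_v$ vanish identically.

The Shannon entropy of an integer-valued random variable $Z$ satisfies
\begin{equation}\label{entropy}
\Ent(Z)\leq\tfrac12\log\left(2\pi e\left(\E Z^2+\tfrac1{12}\right)\right),\qquad
\Ent(Z)\leq5(\E Z^4)^{1/2}.
\end{equation}
For the first bound, add an independent uniform variable on $[-\frac12,\frac12]$ and use that the Gaussian has the largest differential entropy for a given variance. For the second, let $p_z$ be the probability that $Z=z$. If $z\neq0$, then $p_z\log(1/p_z)\leq p_z^{1/2}\leq(\E Z^4)^{1/2}/z^2$. Also $p_0\log(1/p_0)\leq1-p_0\leq(1-p_0)^{1/2}\leq(\E Z^4)^{1/2}$. We sum these bounds and use $1+\pi^2/3<5$.

The average of $\E Z_v^2$ over $v\in Q+S$ is at most $16K^2M^2$. The first bound in \eqref{entropy} and the concavity of the logarithm give
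\[\sum_{v\in Q+S}\Ent(Z_v)\leq|Q+S|\log(18KM)\leq\tfrac32|Q|\log(18KM).\]
The second bound gives $\Ent(Z_v)\leq80\sqrt3\,\sigma_v^2\leq144\sigma_v^2$, so that by \eqref{variances},
\[\sum_{v\notin Q+S}\Ent(Z_v)\leq|Q|.\]

{\em Step 4: conclusion.} By subadditivity and \eqref{choiceK}, the entropy of the family $(Z_v)_v$ is less than $2|Q|\log(2K+1)$, which is the entropy of $(A,B)$. So two different pairs produce the same family $(Z_v)_v$. Let $(A,B)$ now denote their difference. It is nonzero, and
\[\|A\|_1+\|B\|_1\leq4K|Q|\leq4Kq(s),\qquad\|Aa'+Bb'\|_\infty\leq\tfrac12.\]
By \eqref{tail}, replacing $a',b'$ by $a,b$ changes each coefficient by less than $\frac12$.
\end{proof}

\begin{proof} [Proposition \ref{short}].
Write $R=F/\Psi$, take $g$ from Lemma \ref{multiplier}, and apply Lemma \ref{siegel} to $a=Fg$ and $b=\Psi g$. We get $\|(AF+B\Psi)g\|_\infty<1$. If $AF+B\Psi$ were nonzero, its lowest coefficient would be a nonzero integer and also a coefficient of $(AF+B\Psi)g$. Therefore $AF+B\Psi=0$, and $R=-B/A$.
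\end{proof}

For Theorem \ref{derived} we need a good bound on the number of variables. Let $\dim R$ be the least rank of a subgroup $\Lambda\subset\Z^n$ such that $R$ lies in the field $\Q(x^v:v\in\Lambda)$.

\begin{prop}\label{dimension}
Every $R\in\cR$ satisfies $\dim R\leq41e^{8H(R)}$.
\end{prop}

\begin{proof}
Write $R=F/\Psi$ and take $M$ and $g$ from Lemma \ref{multiplier}, with $H=H(R)$. Put $a=Fg$ and $b=\Psi g$. For a subgroup $\Lambda$ and a coset $\omega\in\Z^n/\Lambda$, define
\[\mu(\omega)=\sum_{v\in\omega}(a_v^2+b_v^2),\qquad
W(\Lambda)=\sum_{\omega\in\Z^n/\Lambda}\mu(\omega)^2\leq M^4.\]

Suppose that $\Z^n/\Lambda$ is torsion-free and that $R\notin\Q(x^v:v\in\Lambda)$. Introduce new monomials $y^\omega$ indexed by $\omega\in\Z^n/\Lambda$, and let $G^*$ be obtained from $G$ by the substitution $x^v\mapsto x^vy^{v+\Lambda}$. In coordinates adapted to a splitting $\Z^n=\Lambda\oplus\Lambda'$, this multiplies each variable of $\Lambda'$ by a new variable. Since $R$ depends on one of the former, $R^*\neq R$.

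Thus $F\Psi^*-\Psi F^*$ is a nonzero integer Laurent polynomial that vanishes at $y=1$. Let $c(y)x^\gamma$ be its lowest term with respect to $x$. As $c(1)=0$, the polynomial $c$ has nonzero coefficients at two different cosets $\omega_1,\omega_2$. The lowest term of $(F\Psi^*-\Psi F^*)gg^*=ab^*-ba^*$ is also $c(y)x^\gamma$. By the Cauchy--Schwarz inequality,
\[1\leq\Big|\sum_{v\in\omega_i}(a_{\gamma-v}b_v-b_{\gamma-v}a_v)\Big|\leq M\mu(\omega_i)^{1/2}\qquad(i=1,2).\]
Let $\Lambda^+$ be the saturation of the group generated by $\Lambda$ and $\omega_1-\omega_2$. Its rank exceeds that of $\Lambda$ by one. Its cosets are unions of cosets of $\Lambda$, and one of them contains both $\omega_1$ and $\omega_2$. Hence $W(\Lambda^+)\geq W(\Lambda)+2M^{-4}$.

Starting from $\Lambda=0$, this step can be repeated at most $M^8/2\leq41e^{8H}$ times.
\end{proof}

\section{The structure of polynomials with bounded higher Mahler measure}\label{sec:structure}

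Given a homomorphism $\lambda:\Z^s\to\Z^n$ and a Laurent polynomial $G$ in $y_1,\dots,y_s$, let $G^\lambda$ be the result of the substitution $y^v\mapsto x^{\lambda(v)}$. For $R=A/B$ we put $R^\lambda=A^\lambda/B^\lambda$ whenever $B^\lambda\neq0$. We call a sequence $\lambda_j:\Z^s\to\Z^{n_j}$ {\em generic} if each nonzero $v\in\Z^s$ lies in only finitely many of the kernels. In that case $G^{\lambda_j}$ has the same list of coefficients as $G$ for all large $j$. We will prove the following compactness theorem.

\begin{thm}\label{compact}
Let $R_j\in\cR$ be a sequence with $H(R_j)$ bounded. After passing to a subsequence, there are a single $R\in\cR$ and a generic sequence $(\lambda_j)$ such that $R_j=R^{\lambda_j}$. Along this subsequence, $m_k(R_j)\to m_k(R)$ for every $k\geq1$.
\end{thm}

We use three known results. The first is due to Lawton \cite[Theorem 1]{Lawton}.

\begin{thm}\label{lawton}
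If $P\in\C[x]$ is monic with $N\geq2$ nonzero terms, then the measure of $\{x\in\T:|P(x)|<\epsilon\}$ is at most $C_N\epsilon^{1/(N-1)}$, where $C_N$ depends only on $N$.
\end{thm}

The second is Boyd's extension of Kronecker's theorem \cite{B1}.

\begin{thm}\label{kronecker}
An integer Laurent polynomial with Mahler measure $0$ is, up to sign and a monomial, a product of cyclotomic polynomials evaluated at nonconstant monomials.
\end{thm}

The third was conjectured by Schinzel and proved by Bombieri and Zannier \cite[Appendix]{Sc}.

\begin{thm}\label{BZ}
Let $A,B\in\Q[y_1^{\pm1},\dots,y_s^{\pm1}]$ be coprime. There is a finite set of nonzero vectors in $\Z^s$ with the following property. If $\nu:\Z^s\to\Z$ is a homomorphism that vanishes on none of them, then every common zero of $A^\nu$ and $B^\nu$ in $\C^\times$ is a root of unity.
\end{thm}

We also need the Boyd--Lawton theorem for $m_k$ \cite{IL} in a slightly more general form.

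\begin{lem}\label{limit}
\begin{enumerate}
\item If $G$ is a nonzero integer Laurent polynomial of length at most $N$, then $\int\big|\log|G|\big|^k$ is bounded in terms of $N$ and $k$.
\item If $R\in\Q(y_1,\dots,y_s)$ is nonzero and $(\lambda_j)$ is generic, then $m_k(R^{\lambda_j})\to m_k(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part {\em 1}. Choose $w\in\Z^n$ whose inner products with the exponents of $G$ are distinct. For $x\in\T^n$, the Laurent polynomial $t\mapsto G(x_1t^{w_1},\dots,x_nt^{w_n})$ has at most $N$ terms and a leading coefficient of modulus at least $1$. It is bounded by $N$ on $\T$. Apply Theorem \ref{lawton} and average over $x$. The case of a single term is trivial.

Part {\em 2}. The map $\T^{n_j}\to\T^s$ dual to $\lambda_j$ sends Haar measure to the measure whose Fourier transform is the indicator function of $\ker\lambda_j$. These measures converge weakly to Haar measure. Since $\log|R|$ is continuous outside a closed null set, $\log|R^{\lambda_j}|$ converges in distribution to $\log|R|$. By Part {\em 1}, applied to the numerator and the denominator, the sequence is bounded in $L^{k+1}$. So the $k$-th moments converge.
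\end{proof}

\begin{proof} [Theorem \ref{compact}].
By Proposition \ref{short}, $R_j=A_j/B_j$ with $A_j,B_j$ of bounded length. On a subsequence, their lists of coefficients do not depend on $j$. Using one variable for each term, we find $A,B\in\Z[y_1^{\pm1},\dots,y_s^{\pm1}]$ and homomorphisms $\lambda_j$ with
\[A_j=A^{\lambda_j},\qquad B_j=B^{\lambda_j}.\]
Among all such representations of all subsequences, take one with $s$ minimal. Then $(\lambda_j)$ is generic. Otherwise a primitive vector $v$ would lie in infinitely many kernels, and the corresponding $\lambda_j$ would factor through $\Z^s/\Z v\cong\Z^{s-1}$.

Put $R=A/B$, so that $R_j=R^{\lambda_j}$. The convergence of the measures follows from Lemma \ref{limit}. It remains to show that $R\in\cR$. After cancelling, we may assume that $A$ and $B$ are coprime in $\Z[y_1^{\pm1},\dots,y_s^{\pm1}]$.

Write $R_j=F_j/\Psi_j$ as in the definition of $\cR$. Choose $w_j:\Z^{n_j}\to\Z$ that vanishes on no exponent of a binomial of $\Psi_j$, and on no nonzero vector $\lambda_j(v)$ with $\|v\|_\infty\leq j$. Then $\nu_j=w_j\circ\lambda_j$ is a generic sequence, and in one variable we have
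\[A^{\nu_j}\Psi_j^{w_j}=B^{\nu_j}F_j^{w_j}.\]
Let $j$ be large. The contents of $A^{\nu_j}$ and $B^{\nu_j}$ are those of $A$ and $B$, so they are coprime. Since $\Psi_j^{w_j}$ is primitive, Gauss's lemma shows that $B^{\nu_j}$ is primitive. A zero of $B^{\nu_j}$ in $\C^\times$ that is not a root of unity would also be a zero of $A^{\nu_j}$, which Theorem \ref{BZ} excludes. Hence $m(B^{\nu_j})=0$, and $m(B)=0$ by Lemma \ref{limit}. By Theorem \ref{kronecker}, $B$ divides a product of binomials $1-y^v$ with $v\neq0$. Therefore $R\in\cR$.
\end{proof}

\begin{proof} [Theorem \ref{structure}].
If no constant $C$ worked, there would be $R_j\in\cR$ with $H(R_j)\leq H$ for which the least admissible $C$ tends to infinity. By Theorem \ref{compact}, a subsequence has the form $F^{\lambda_j}/\Psi^{\lambda_j}$, with $F/\Psi\in\cR$ fixed and $(\lambda_j)$ generic. For large $j$, the numerator has the same length as $F$, and the denominator has the same number of binomial factors as $\Psi$. This is a contradiction. The last assertion follows from \eqref{holder} and Part {\em 1} of Lemma \ref{limit}.
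\end{proof}

\section{Limit points of $L_k$}\label{sec:limit}

\subsection{Closedness for even $k$}

\begin{proof} [Theorem \ref{closed}].
Suppose that $R_j\in\cR$ and $m_k(R_j)\to\alpha$. By \eqref{holder}, $H(R_j)$ is bounded. Theorem \ref{compact} gives $R\in\cR$ with $m_k(R)=\alpha$. So $\cL_k$ is closed. It is countable and contains $L_k$, which gives the other assertions.
\end{proof}

\begin{rem}
Together with Lemma \ref{limit}, the proof identifies the closure exactly. For even $k$, $\overline{L_k}$ consists of the numbers $m_k(R)$, where $R\in\cR$ becomes an integer Laurent polynomial in one variable along some generic sequence of substitutions.
\end{rem}

\subsection{The derived sets for even $k$}

\begin{proof} [Theorem \ref{derived}].
{\em The lower bound.} We claim that every $\alpha\in\cL_k^{(j)}$ equals $m_k(R)$ for some $R\in\cR$ with $\dim R\geq j$. This is clear for $j=0$. For $j\geq1$, induction gives $R_i\in\cR$ with
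\[\dim R_i\geq j-1,\qquad m_k(R_i)\neq\alpha,\qquad m_k(R_i)\to\alpha.\]
By Theorem \ref{compact}, we may assume that $R_i=R^{\lambda_i}$ with $(\lambda_i)$ generic and $m_k(R)=\alpha$. Let $\Lambda$ have rank $\dim R$ and satisfy $R\in\Q(y^v:v\in\Lambda)$, and take $i$ large. Monomials with linearly independent exponents are independent and uniformly distributed on $\T$. So if $\lambda_i$ were injective on $\Lambda$, we would have $m_k(R_i)=m_k(R)$. Hence
\[j-1\leq\dim R_i\leq\operatorname{rank}\lambda_i(\Lambda)<\dim R,\]
which proves the claim. Now \eqref{holder} and Proposition \ref{dimension} give $\alpha^{1/k}\geq\frac18\log(j/41)$. This is at least $\frac19\log j$ for large $j$.

{\em The upper bound.} Fix $j\geq1$ and put $N=j+2$. For $0\leq l\leq j$ and positive integers $a_1,\dots,a_l$, let
\[S_l=x+\sum_{i\leq l}x^{a_i}+\sum_{l<i\leq j}z_i,\qquad G_l=N-S_l.\]
On the torus we have $1\leq|G_l|\leq2N$, and
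\[\log|G_l|=\log N-\operatorname{Re}\sum_{r\geq1}\frac{S_l^r}{rN^r}.\]
The sum is a power series without constant term, whose coefficients $c_v$ are nonnegative and summable. Thus $m(G_l)=\log N$ and $m_2(G_l)=\log^2N+\frac12\sum c_v^2$.

The substitution $z_l=x^{a_l}$ turns $G_{l-1}$ into $G_l$. It adds the coefficients $c_v$ in groups, and it merges the positive coefficients of $z_l$ and $x^{a_l}$. Therefore $m_2(G_l)>m_2(G_{l-1})$. It follows that
\[m_k(qG_l)-m_k(qG_{l-1})=\sum_{i=2}^k\binom ki\big(m_i(G_l)-m_i(G_{l-1})\big)\log^{k-i}q\]
is a nonzero polynomial in $\log q$ of degree $k-2$. So it vanishes for at most $k-2$ positive integers $q$. For fixed $q$, it tends to $0$ as $a_l\to\infty$, by Lemma \ref{limit}.

We show by downward induction on $l$ that, for any $a_1,\dots,a_l$,
\begin{equation}\label{tree}
m_k(qG_l)\in L_k^{(j-l)}\quad\mbox{for all but at most $(j-l)(k-2)$ positive integers $q$.}
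\end{equation}
This holds for $l=j$, since $G_j\in\Z[x]$. Assume it for some $l\geq1$, and fix $a_1,\dots,a_{l-1}$. Call $q$ bad for $a_l$ if $m_k(qG_l)$ lies outside $L_k^{(j-l)}$ or equals $m_k(qG_{l-1})$. For each $a_l$, at most $(j-l+1)(k-2)$ values of $q$ are bad. So at most that many are bad for all large $a_l$. For every other $q$, the number $m_k(qG_{l-1})$ is a limit point of $L_k^{(j-l)}$. This proves \eqref{tree}.

Taking $l=0$, we find $q\leq jk$ with $m_k(qG_0)\in L_k^{(j)}$. This value is at most $\log^k(2jk(j+2))$, which is at most $(3\log j)^k$ for large $j$.
\end{proof}

\subsection{Density for odd $k$}

We start from the polynomials $P_a=(1-x^a)/(1-x)$ used in \cite{LS}. The main task is to produce small values of both signs.

\begin{lem}\label{m3}
For every $a\geq2$ we have $m_3(P_a)<0$.
\end{lem}

\begin{proof}
The function $X(\theta)=\log|1-e^{2\pi i\theta}|$ has mean zero and Fourier coefficients $-1/(2|l|)$ for $l\neq0$. By partial fractions, the Fourier coefficient of $X^2$ at $\pm l$, for $l\geq1$, is
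\[\frac14\sum_{r\neq0,l}\frac1{|r|\,|l-r|}=\frac{\kappa(l)}{2l},\qquad\mbox{where}\quad
\kappa(l)=\sum_{r=1}^{l-1}\frac1r+\sum_{r=1}^{l}\frac1r.\]
When we expand $(X(a\theta)-X(\theta))^3$ and integrate, the two cubes cancel. Parseval's identity gives
\[m_3(P_a)=3\int_0^1\left(X(a\theta)X(\theta)^2-X(a\theta)^2X(\theta)\right)d\theta
=\frac3{2a}\sum_{l\geq1}\frac{\kappa(l)-\kappa(al)}{l^2}.\]
This is negative because $\kappa$ is strictly increasing.
\end{proof}

\begin{proof} [Theorem \ref{odd}].
Let $V=(1-y)/(1-z)$, and set $m_0=1$. Exchanging $y$ and $z$ shows that $m_i(V)=0$ for odd $i$, while $m_i(V)>0$ for even $i$. For $a\geq2$ and $q\geq1$, consider $U^\pm=P_a(x)^{\pm1}V^q$. Then
\[m_k(U^\pm)=\pm\sum_{\substack{3\leq i\leq k\\ i\text{ odd}}}\binom ki\,m_i(P_a)\,m_{k-i}(V)\,q^{k-i},\]
where we have used $m(P_a)=0$. By Lemma \ref{m3}, the sum is a nonzero polynomial in $q$ of degree $k-3$. Choose $q\in\{1,\dots,k\}$ at which its value $\epsilon_a$ is nonzero. Lemma \ref{limit} gives $m_i(P_a)\to m_i(V)=0$ for odd $i$, so $\epsilon_a\to0$ as $a\to\infty$.

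For fixed $a$, the substitutions $(x,y,z)=(t^n,t^{an^2},t)$ form a generic sequence. They clearly turn $U^+$ into an element of $\Z[t]$. They turn $U^-$ into
\[\frac{1-t^n}{1-t}\cdot\frac{1-t^{an^2}}{1-t^{an}}\cdot\left(\frac{1-t^{an^2}}{1-t}\right)^{q-1},\]
which also lies in $\Z[t]$. Thus $\pm\epsilon_a\in\overline{L_k}$. Since $m_k(P^r)=r^km_k(P)$, the set $\overline{L_k}$ contains $(r|\epsilon_a|^{1/k})^k$ for every $r\in\Z$. As $a$ varies, these numbers are dense in $\R$.
\end{proof}

\section{A criterion for the classical Mahler measure}\label{sec:classical}

We recall three results. The first is due to Mann \cite{Ma}, the second to Hayman \cite{Ha}, and the third to Smyth \cite[Theorem 3]{Sm}.

\begin{thm}\label{known}
\begin{enumerate}
\item Suppose that $\sum c_i\zeta_i=0$ is a relation with at most $N$ terms between roots of unity, with nonzero rational coefficients and no vanishing proper subsum. Then each $\zeta_i/\zeta_l$ is an $N!$-th root of unity.
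\item A polynomial $G$ with at most $N$ terms and $G(0)\neq0$ satisfies $D(G)\leq N$.
\item The set $\mathcal{M}_N$ of Mahler measures of integer polynomials of length at most $N$, in any number of variables, is closed and has $0$ as an isolated point.
\end{enumerate}
\end{thm}

\begin{lem}\label{cyclotomic}
Let $G\in\Z[x]$ be nonzero with at most $N$ terms. The product of its cyclotomic factors, with multiplicities, has the form $\prod_{i=1}^r(x^{d_i}-\omega_i)^{\pm1}$, where $d_i\geq1$, the $\omega_i$ are roots of unity, and $r$ is bounded in terms of $N$.
\end{lem}

\begin{proof}
Consider the finite sets $\{\zeta:\zeta^{e-e'}=\omega\}$, where $e>e'$ are exponents of $G$ and $\omega^{N!}=1$. Their number is bounded in terms of $N$. Suppose that two roots of unity $\zeta,\zeta'$ belong to exactly the same sets. If a polynomial $(x\frac d{dx})^lG$ vanishes at $\zeta$, we split the resulting relation into minimal vanishing subsums. By Part {\em 1} of Theorem \ref{known}, each subsum also vanishes at $\zeta'$. By symmetry, $G$ has the same multiplicity at $\zeta$ and $\zeta'$.

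The multiplicity, as a function on the roots of unity, is therefore constant on each atom of the Boolean algebra generated by these sets. It is less than $N$, by Vandermonde's determinant, and it is zero on the one infinite atom. By inclusion and exclusion, it is a signed sum of boundedly many indicator functions of intersections of the sets. Each nonempty intersection is a coset of a finite group of roots of unity, so it is the zero set of some $x^d-\omega$.
\end{proof}

\begin{proof} [Theorem \ref{classical}].
Under condition {\em 1}, $H$ is bounded on $\cS$ by \eqref{holder}. We check that the same is true under condition {\em 2}. Write $P=p\prod(x-\alpha)$ and $\widetilde P=\prod(x-\alpha/|\alpha|)$. On $\T$ we have $|x-\alpha|\geq|\alpha|^{1/2}\big|x-\alpha/|\alpha|\big|$, and therefore $|P|\geq|pP(0)|^{1/2}|\widetilde P|\geq|\widetilde P|$. Since $m(\widetilde P)=0$, this gives $H(P)\leq m(P)+H(\widetilde P)$.

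Let $s_l$ be the $l$-th power sum of the roots of $\widetilde P$. For $l\neq0$, the $l$-th Fourier coefficient of $\log|\widetilde P|$ has modulus $|s_l|/(2|l|)$. That of the function
\[\theta\mapsto\#\{\alpha:0\leq\arg\alpha<2\pi\theta\}-\theta\deg P\]
has modulus $|s_l|/(2\pi|l|)$. By Parseval's identity, $m_2(\widetilde P)\leq\pi^2D(P)^2$. Hence
\[H(P)\leq m(P)+\pi D(P).\]
In both cases, Theorem \ref{structure} now gives condition {\em 3}.

Conversely, suppose that $G=P\Phi$ has length at most $N$, where $\Phi$ is a product of cyclotomic polynomials. No root of $P$ is a root of unity, so $\Phi$ is the product described in Lemma \ref{cyclotomic}. Each binomial $x^d-\omega$ has $m_2=\pi^2/12$ and discrepancy at most $1$. Thus
\[m_2(P)^{1/2}\leq m_2(G)^{1/2}+r,\qquad D(P)\leq D(G)+r.\]
These are bounded by Lemma \ref{limit} and Part {\em 2} of Theorem \ref{known}. This proves the equivalence. Under condition {\em 3} we have $m(\cS)\subset\mathcal{M}_N\setminus\{0\}$, which is a closed subset of $L_1^\#\setminus\{0\}$.

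Finally, suppose that the conditions hold for every $\cS_B$. The case $B=1$ answers Lehmer's question in the negative. A polynomial $P\in\Z[x]$ with $m(P)\leq B$ then has boundedly many irreducible factors of positive measure, counting prime constants. Length is submultiplicative, so $m(P)\in\mathcal{M}_N$ for some $N$ depending only on $B$. Hence $\overline{L_1}\subset L_1^\#$. The reverse inclusion is the Boyd--Lawton theorem, so $L_1^\#$ is closed.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

Denominators cannot be omitted from Theorem \ref{compact}. For instance, the limiting distribution of $\log|P_a|$ is unbounded above, which never happens for a polynomial. For a single even $k$, the numbers $m_k(F/\Psi)$ in $\overline{L_k}$ could still coincide with measures of polynomials. We see no reason to expect this, and we do not know whether the smaller set $L_k^\#$ is closed.

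Our proof gives no useful value for the constant in Theorem \ref{structure}, in contrast with the bound on the number of variables in Proposition \ref{dimension}. In particular, it does not determine the least limit point of $L_2$.

Lal\'in and Sinha suggested studying $m_2(P)-m(P)^2$ for noncyclotomic polynomials. By Theorem \ref{classical}, a bound for this difference on each $\cS_B$ would settle the problems of both Lehmer and Boyd. It would be equivalent to the statement that the conjugates of an algebraic number of bounded positive Mahler measure fill every sector with a bounded error. Roots of unity have to be excluded here, because the formula in \cite{LS} shows that $m_2$ is unbounded on cyclotomic polynomials. We have not been able to prove such a bound, and the case $k=1$ remains open.

\end{document}
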